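\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\EM}{\mathbf{EM}(T)}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\out}{\mathit{out}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\cl}{\mathsf{cl}}
\DeclareMathOperator{\lo}{\mathsf{log}}
\DeclareMathOperator{\be}{\mathsf{beh}}

\title{Expressiveness of Adjoint Logics for Coalgebras:\\ a Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We revisit a theorem of Beohar et al.: under a compatibility
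  condition, the conformance (equivalence, preorder or metric) induced
  by a coalgebraic modal logic is the greatest fixpoint of a
  Kantorovich-style behaviour function. We prove it in full generality
  from the definitions and the Knaster-Tarski theorem, in three short
  steps. The proof uses neither ordinals nor a calculus of compatible
  functions, and it needs compatibility at only one set of
  predicates. We then derive the linear-time version for
  Eilenberg-Moore categories. For the machine functor, both
  compatibility and the explicit fixpoint equation are read off from a
  single identity, which is valid for every notion of conformance.
\end{abstract}

\section{Introduction}

Behavioural equivalences~\cite{Glabbeek} and behavioural
metrics~\cite{BW} compare the states of a system by what can be
observed about them. Such a \emph{conformance} can be described
(i)~by the formulas of a modal logic, or (ii)~as the greatest solution
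of a fixpoint equation. A Hennessy-Milner theorem~\cite{HM} states
that the two descriptions agree.

Beohar, Gurke, K\"onig, Messing, Forster, Schr\"oder and
Wild~\cite{Source} obtain such a theorem for
coalgebras~\cite{Rutten}, with the base category, the branching type
and the notion of conformance as parameters. A logic function $\lo$
generates the definable predicates, a map $\alpha$ turns sets of
predicates into conformances, and a behaviour function $\be$ is given
by a Kantorovich lifting. Their main theorem says that
\[ \alpha(\mu\lo)=\nu\be \]
if the propositional operators are non-expansive and satisfy a
compatibility condition. They then specialize it to determinized
coalgebras, and in particular to the machine functor.

The proof in~\cite{Source} transports compatibility along the
coalgebra, using lax naturality of the adjoint of $\alpha$. It adds
the constants by closure properties of compatible
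functions~\cite{Pous}, and finishes with the fixpoint preservation
theorem of~\cite{BGKM}, which is proved there by transfinite
induction. For the machine functor, it introduces a second Kantorovich
lifting, compares it with the first, and evaluates it by means of test
functions into an integral quantale.

We show that these steps can be left out. A post-fixpoint of $\be$ is
a conformance whose non-expansive predicates are closed under
$\lo$. They therefore include all definable predicates, so every
post-fixpoint lies below $\alpha(\mu\lo)$. Compatibility, used once,
makes $\alpha(\mu\lo)$ itself a post-fixpoint. The two proof
principles involved are classical (see Section~\ref{sec:conclusion});
our contribution is that the theorem, and its linear-time versions,
need so little besides. The only result that we import is the
Knaster-Tarski theorem.

\smallskip
\noindent\emph{Roadmap.} Section~\ref{sec:prelim} fixes notation, and
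Section~\ref{sec:main} states and proves the main theorem.
Section~\ref{sec:em} treats Eilenberg-Moore categories and the machine
functor. Two case studies follow in Section~\ref{sec:cases}, and
Section~\ref{sec:conclusion} discusses related work.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Lattices and Fixpoints}

The Knaster-Tarski theorem~\cite{Tarski} states that a monotone map
$f$ on a complete lattice has a least fixpoint $\mu f$, which is also
the least $x$ with $f(x)\le x$, and a greatest fixpoint $\nu f$, which
is also the greatest \emph{post-fixpoint}, i.e.\ the greatest $x$ with
$x\le f(x)$. A \emph{closure} is a monotone idempotent map $f$ with
$x\le f(x)$ for all~$x$.

\subsection{Coalgebras and Eilenberg-Moore Categories}

Let $F$ be an endofunctor on a locally small category $\C$. An
\emph{$F$-coalgebra} is an arrow $c\colon X\to FX$.

For a monad $T$ on $\C$ with unit $\eta$, we write $\EM$ for its
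category of algebras, $R\colon\EM\to\C$ for the forgetful functor, and
$LX$ for the free algebra, with carrier $TX$. Given an algebra
$(A,a)$, every arrow $h\colon X\to A$ has a unique homomorphic
\emph{extension} $h^\#\colon LX\to(A,a)$ with $h^\#\circ\eta_X=h$,
namely $a\circ Th$. An EM-law $TF\Rightarrow FT$ amounts to a functor
$\tilde F$ on $\EM$ with $R\tilde F=FR$. The
\emph{determinization}~\cite{SBBR} of $c\colon X\to FTX$ is its
extension $c^\#\colon LX\to\tilde FLX$.

\subsection{Indexed Categories}

An \emph{indexed category} is here a functor
$\Phi\colon\C^{\mathrm{op}}\to\mathbf{Pos}$. The elements of
$(\Phi Y,\preceq)$ are the \emph{conformances} on $Y$. We write
$f^*=\Phi f$, so that $(h\circ f)^*=f^*\circ h^*$.

\begin{example}
  \label{ex:quantale}
  Let $(\V,\otimes,1)$ be a commutative quantale. A \emph{directed
  pseudometric} on a set $Y$ is a map $d\colon Y\times Y\to\V$ with
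  $1\le d(x,x)$ and $d(x,y)\otimes d(y,z)\le d(x,z)$; a
  \emph{pseudometric} is in addition symmetric. Either notion gives an
  indexed category on $\Set$, with pointwise order and meets and with
  $f^*d=d\circ(f\times f)$. The two-element quantale yields preorders
  and equivalences, and $([0,1],\ge)$ with truncated addition yields
  real-valued distances.
\end{example}

\section{A Direct Proof for Coalgebras}
\label{sec:main}

\subsection{The Galois Connection}

We work in the setting of~\cite[Section~4]{Source}. Fix a coalgebra
$c\colon X\to FX$, an indexed category $\Phi$, and an object
$\Omega\in\C$ of truth values. Arrows into $\Omega$ are called
\emph{predicates}.
\begin{enumerate}[label=\textbf{A\arabic*}]
\item Every $\Phi Y$ has all meets, and every $f^*$ preserves them.
\item A conformance $d_\Omega\in\Phi\Omega$ is given.
\end{enumerate}
For $S\subseteq\C(Y,\Omega)$ and $d\in\Phi Y$, put
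\[
  \alpha_Y(S)=\bigwedge_{h\in S}h^*d_\Omega,\qquad
  \gamma_Y(d)=\{h\mid d\preceq h^*d_\Omega\},\qquad
  \cl_Y=\gamma_Y\circ\alpha_Y .
\]
The predicates in $\gamma_Y(d)$ are called \emph{non-expansive} for
$d$. We omit the subscript when $Y$ is the state space. By the
definition of a meet,
\begin{equation}
  \label{eq:galois}
  d\preceq\alpha_Y(S)\iff S\subseteq\gamma_Y(d).
\end{equation}
Both maps are antitone, and \eqref{eq:galois} gives
$S\subseteq\gamma\alpha(S)$ and $d\preceq\alpha\gamma(d)$. Hence
$\alpha\gamma\alpha=\alpha$ and $\gamma\alpha\gamma=\gamma$. Moreover,
$\alpha_Y$ turns unions into meets. For $f\colon Z\to Y$ and
$S\circ f=\{h\circ f\mid h\in S\}$, Assumption~A1 gives
\begin{equation}
  \label{eq:reindex}
  \alpha_Z(S\circ f)=\bigwedge_{h\in S}f^*h^*d_\Omega=f^*\alpha_Y(S).
\end{equation}

\subsection{Logic Function and Behaviour Function}

A logic consists of the following data.
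\begin{enumerate}[label=\textbf{A\arabic*},start=3]
\item Evaluation maps $\ev_\lambda\colon F\Omega\to\Omega$ for
  $\lambda\in\Lambda$ (the modalities).
\item A set $\Theta\subseteq\C(X,\Omega)$ (the constants).
\item A closure $\cl'$ on the subsets of $\C(X,\Omega)$ (the
  propositional operators).
\end{enumerate}
Write $\Lambda S=\{\ev_\lambda\circ Fh\mid\lambda\in\Lambda,\ h\in S\}$.
The \emph{logic function} and the \emph{behaviour function} are the
monotone maps
\begin{align*}
  \lo(S)&=\bigl((\Lambda\cl'S)\circ c\bigr)\cup\Theta,\\
  \be(d)&=c^*\alpha_{FX}(\Lambda\gamma(d))\wedge\alpha(\Theta).
\end{align*}
Here $\alpha_{FX}(\Lambda\gamma(d))$ is the Kantorovich lifting of
$d$, and $\mu\lo$ is the set of definable predicates.

\begin{definition}
  The closure $\cl'$ is a \emph{subclosure} if $\cl'S\subseteq\cl S$
  for all $S$. It is \emph{compatible at $S$} if
  $\Lambda\cl'\cl S\subseteq\cl_{FX}\Lambda\cl'S$, that is, by
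  \eqref{eq:galois}, if
  \begin{equation}
    \label{eq:compatible}
    \alpha_{FX}(\Lambda\cl'S)\preceq\alpha_{FX}(\Lambda\cl'\cl S).
  \end{equation}
  It is \emph{compatible} if this holds at every $S$.
\end{definition}

\subsection{The Hennessy-Milner Theorem}

The following is the main theorem of~\cite[Section~4.4]{Source}, with
compatibility assumed at one set instead of all sets.

\begin{theorem}
  \label{thm:main}
  Assume A1--A5, and let $\cl'$ be a subclosure. Then
  $\be=\alpha\circ\lo\circ\gamma$. If $\cl'$ is compatible at
  $\LL=\mu\lo$, then $\alpha(\LL)=\nu\be$.
\end{theorem}

\begin{proof}
  \emph{Step 1: $\be=\alpha\circ\lo\circ\gamma$.} By
  \eqref{eq:reindex}, every $S$ satisfies
  \begin{equation}
    \label{eq:step}
    \alpha(\lo S)=c^*\alpha_{FX}(\Lambda\cl'S)\wedge\alpha(\Theta).
  \end{equation}
  For $S=\gamma(d)$ we have $S\subseteq\cl'S\subseteq\cl S=S$, so the
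  right-hand side is $\be(d)$.

  \emph{Step 2: $\alpha(\LL)$ is a post-fixpoint.} Inserting
  \eqref{eq:compatible} into \eqref{eq:step} gives
  \[
    \alpha(\LL)=\alpha(\lo\LL)\preceq\alpha(\lo\cl\LL)=\be(\alpha(\LL)).
  \]

  \emph{Step 3: it is the greatest one.} By \eqref{eq:galois} and
  leastness of $\LL$,
  \[
    d\preceq\be(d)\iff\lo\gamma(d)\subseteq\gamma(d)
    \implies\LL\subseteq\gamma(d)\iff d\preceq\alpha(\LL).\qedhere
  \]
\end{proof}

\begin{remark}
  \label{rem:main}
  The same lines give three further facts. The first two are also
  obtained in~\cite{Source}.
  \begin{enumerate}
  \item The inequality $\alpha(\lo S)\preceq\alpha(\lo\cl S)$ of
    Step~2 holds at every $S$ at which $\cl'$ is compatible. By
    \eqref{eq:galois} it says $\lo\cl S\subseteq\cl\lo S$. Thus, if
    $\cl'$ is compatible, then $\lo$ is $\cl$-compatible in the sense
    of~\cite{BGKM}.
  \item The subclosure property is used only to identify $\be$ with
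    $\alpha\circ\lo\circ\gamma$. Without it, Steps~2 and~3 still prove
    $\alpha(\LL)=\nu(\alpha\circ\lo\circ\gamma)$.
  \item Step~3 does not use compatibility. So for any subclosure,
    $\alpha(\LL)=\nu\be$ holds exactly when $\alpha(\LL)$ is a
    post-fixpoint, that is, when $\lo\cl\LL\subseteq\cl\LL$.
  \end{enumerate}
\end{remark}

\section{The Proof in an Eilenberg-Moore Category}
\label{sec:em}

\subsection{Logic and Behaviour Function for Determinized Coalgebras}

Fix a monad $T$ on $\C$, a lifting $\tilde F$ of $F$, and a coalgebra
$c\colon X\to FTX$. Further, fix an indexed category $\Psi$ on $\C$
satisfying A1, an algebra $(\Omega,o)$ with $d_\Omega\in\Psi\Omega$,
homomorphisms $\ev_\lambda\colon\tilde F(\Omega,o)\to(\Omega,o)$, and
constants $\Theta'\subseteq\C(X,\Omega)$. Write
$S^\#=\{h^\#\mid h\in S\}$.

We apply Section~\ref{sec:main} in the category $\EM$ to the coalgebra
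$c^\#$, with $\Phi=\Psi\circ R$, $\Theta=(\Theta')^\#$ and
$\cl'=\mathrm{id}$. From now on $\alpha$, $\gamma$, $\cl$, $\lo$ and
$\be$ refer to this instance. In particular, predicates are
homomorphisms $LX\to(\Omega,o)$.

Formulas, on the other hand, are evaluated on $X$. They are given by
$\varphi::=\theta\mid[\lambda]\varphi$ with $\theta\in\Theta'$ and
$\lambda\in\Lambda$, where $\sem{\theta}=\theta$ and
$\sem{[\lambda]\varphi}=\ev_\lambda\circ F(\sem{\varphi}^\#)\circ c$.
By construction, their interpretations form the least fixpoint of
\[
  \lo'(S)=\{\ev_\lambda\circ F(h^\#)\circ c\mid
  \lambda\in\Lambda,\ h\in S\}\cup\Theta'.
\]
Together with Remark~\ref{rem:main}(1), the next statement contains
the theorem and the corollary of~\cite[Section~6.1]{Source}.

\begin{theorem}
  \label{thm:em}
  We have $(\lo'S)^\#=\lo(S^\#)$ for all $S\subseteq\C(X,\Omega)$. If
  $\cl'=\mathrm{id}$ is compatible at $\mu\lo$, then
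  \[
    \nu\be=\alpha(\mu\lo)=\alpha\bigl((\mu\lo')^\#\bigr)
    =\bigwedge_\varphi\bigl(\sem{\varphi}^\#\bigr)^*d_\Omega .
  \]
\end{theorem}

\begin{proof}
  The homomorphism $\ev_\lambda\circ\tilde F(h^\#)\circ c^\#$
  restricts along $\eta_X$ to $\ev_\lambda\circ F(h^\#)\circ c$, so it
  is the extension of that arrow. This is the first claim. As
  $S\mapsto S^\#$ is a lattice isomorphism, it follows that
  $(\mu\lo')^\#=\mu\lo$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{The Machine Functor}

Let $\C=\Set$ and $FY=Y^\Sigma\times B$, where $B$ is a
$T$-algebra. The canonical lifting $\tilde F$ forms this product in
$\EM$, so the projections $\pi_a\colon\tilde FY\to Y$ (for
$a\in\Sigma$) and $\pi_B\colon\tilde FY\to B$ are homomorphisms. As
evaluation maps we take $\ev_a=\pi_a$ for $a\in\Sigma$, and
$\ev_f=f\circ\pi_B$ for $f$ in a set $\FF$ of homomorphisms
$B\to(\Omega,o)$. We write $\delta_a=\pi_a\circ c^\#$ and
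$\out=\pi_B\circ c^\#$.

\begin{theorem}
  \label{thm:machine}
  \leavevmode
  \begin{enumerate}
  \item The closure $\cl'=\mathrm{id}$ is compatible at every
    $S\neq\emptyset$. In particular, Theorem~\ref{thm:em} applies
    whenever $\Theta\neq\emptyset$.
  \item If $d=\alpha\gamma(d)$ and $\gamma(d)\neq\emptyset$, then
    \[
      \be(d)=\bigwedge_{a\in\Sigma}\delta_a^*d\;\wedge\;
      \bigwedge_{f\in\FF}(f\circ\out)^*d_\Omega\;\wedge\;
      \bigwedge_{\theta\in\Theta}\theta^*d_\Omega .
    \]
  \end{enumerate}
  If $\FF=\emptyset$, the non-emptiness conditions can be omitted.
\end{theorem}

\begin{proof}
  We have $\ev_a\circ Fh=h\circ\pi_a$ and
  $\ev_f\circ Fh=f\circ\pi_B$. So if $S\neq\emptyset$ or
  $\FF=\emptyset$, then \eqref{eq:reindex} gives
  \begin{equation}
    \label{eq:machine}
    \alpha_{\tilde FLX}(\Lambda S)=
    \bigwedge_{a\in\Sigma}\pi_a^*\alpha(S)\;\wedge\;
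    \bigwedge_{f\in\FF}(f\circ\pi_B)^*d_\Omega .
  \end{equation}
  The right-hand side depends only on $\alpha(S)$, which equals
  $\alpha(\cl S)$. This proves~(1). For~(2), take $S=\gamma(d)$ and
  reindex along $c^\#$.
\end{proof}

For the conformances of Example~\ref{ex:quantale}, item~(2) says that
$\be(d)(s,t)$ equals
\[
  \bigwedge_{a\in\Sigma}d(\delta_as,\delta_at)\wedge
  \bigwedge_{f\in\FF}d_\Omega\bigl(f(\out(s)),f(\out(t))\bigr)\wedge
  \bigwedge_{\theta\in\Theta}d_\Omega(\theta(s),\theta(t)).
\]
This is the fixpoint equation of~\cite[Section~6.3]{Source}, now
without the assumption that the quantale is integral.

\begin{remark}
  The non-emptiness conditions are not stated in~\cite{Source}, but
  they cannot be dropped. For~(1), see Section~\ref{sec:prob}. In~(2),
  the only excluded case is $d=\top$ with $\gamma(\top)=\emptyset$,
  and then $\be(\top)=\alpha(\Theta)$. For example, take
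  $T=\mathbb{Z}_2\times(-)$, a singleton $X$, and $B=\Omega=\{0,1\}$
  with $\mathbb{Z}_2$ acting by negation. Use equivalences as
  conformances, equality as $d_\Omega$, $\FF=\{\mathrm{id}\}$ and
  $\Theta=\emptyset$. Every homomorphism $LX\to\Omega$, including
  $\out$, is bijective. Hence $\gamma(\top)=\emptyset$ and
  $\be(\top)=\top$, whereas the formula in~(2) gives the equality
  relation.
\end{remark}

\section{Case Studies}
\label{sec:cases}

We illustrate the results on two examples
from~\cite[Section~7]{Source}. For $w=a_1\cdots a_n$, put
$\delta_w=\delta_{a_n}\circ\dots\circ\delta_{a_1}$. If
$\Theta\neq\emptyset$, then $\mu\lo$ consists of the maps
$k\circ\delta_w$, where $k$ is a constant or of the form
$f\circ\out$. Theorems~\ref{thm:em} and~\ref{thm:machine} then give
\begin{equation}
  \label{eq:words}
  \nu\be=\bigwedge_{w\in\Sigma^*}\bigwedge_{k}\,(k\circ\delta_w)^*d_\Omega .
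\end{equation}

\subsection{Trace Equivalence}

Let $T$ be the powerset monad, $B=1$, $\FF=\emptyset$, and
$\Omega=\{0,1\}$ with suprema as algebra structure. Conformances are
equivalences, $d_\Omega$ is equality, and $\Theta'$ contains just the
constant map~$1$. The extension of this map tests a set of states for
non-emptiness. By \eqref{eq:words}, $\nu\be$ relates two sets of
states exactly when they have the same traces.

\subsection{Trace Distance for Probabilistic Automata}
\label{sec:prob}

Let $T$ be the finite distribution monad, $B=\Omega=[0,1]$ with
expectation as algebra structure, and $\FF=\{\mathrm{id}\}$.
Conformances are real-valued pseudometrics, and
$d_\Omega(r,s)=|r-s|$. With $\Theta=\{\out\}$, equation
\eqref{eq:words} becomes
\[
  (\nu\be)(p,q)=\sup_{w\in\Sigma^*}|\out(\delta_wp)-\out(\delta_wq)|.
\]
The choice $\Theta=\emptyset$ gives the same function $\be$: every
$\gamma(d)$ contains the constant maps, so $\out$ is already supplied
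by $\ev_{\mathrm{id}}$. But then $\mu\lo=\emptyset$, which does not
separate states with different outputs. By Theorem~\ref{thm:main},
compatibility therefore fails at $\emptyset$. The output has to be
available as an atomic formula, which is how the formulas for this
example are written in~\cite{Source}.

\section{Conclusion}
\label{sec:conclusion}

\noindent\emph{Related work.} The framework and the statements proved
here are due to Beohar et al.~\cite{Source}, who build
on~\cite{BGKM}. The recent work of K\"onig and Messing~\cite{KM} also
builds on~\cite{BGKM}, and assumes the equation
$\alpha\circ\lo=\be\circ\alpha$.

Transferring fixpoints along a Galois connection goes back to Cousot
and Cousot~\cite{CC}, and Steps~2 and~3 follow the ordinal-free proof
of the fusion rule of fixpoint calculus~\cite{MPC}. To obtain the
theorem by quoting that rule, one would first establish the equation
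above on all sets of predicates, whereas we check one inequality at
one set. Imposing such a condition on a single input is known in
abstract interpretation as local completeness~\cite{BGGR};
see~\cite{BGGP} for the link with compatibility.

Step~2 is also the familiar argument that logical equivalence is a
bisimulation. It appears in fibrational form in the work of Kupke and
Rot~\cite{KR}. The closest earlier result is the Knaster-Tarski
principle of Komorida et al.~\cite{KKKRH}, whose hypothesis, that the
formulas form an approximating family, corresponds to compatibility at
$\LL$. That principle is formulated for a syntax over a signature of
connectives, and adequacy is a separate result. Here adequacy is the
one line of Step~3, which involves no syntax and covers arbitrary
subclosures and constants.

\smallskip
\noindent\emph{Future work.} For branching-time logics, compatibility
is a hypothesis of the theorem, here as in~\cite{Source}, and
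verifying it for a given logic usually takes a density
argument. Guthmann et al.~\cite{GNRSW} have recently proved a
quantitative Hennessy-Milner theorem that avoids density. It would be
interesting to know whether their method can be used to verify the
criterion of Remark~\ref{rem:main}(3) directly.

\end{document}
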